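\documentclass{article}
\usepackage[totalwidth=420pt,totalheight=625pt]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\sat}{\text{\normalfont sat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\B}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\MST}{\textsc{Max-$r$-Sat${}_{\text{tlb}}$}}
\newcommand{\MTT}{\textsc{Max-$2$-Sat${}_{\text{tlb}}$}}
\newcommand{\MLT}{\textsc{Max-$r$-Lin2${}_{\text{tlb}}$}}
\let\epsilon=\varepsilon
\let\phi=\varphi

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Subquadratic Kernels for MAX-$r$-SAT\\ above a Tight Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give, for every fixed $r\ge2$, a kernel of $O(k^{2-\epsilon_r})$ bits, with $\epsilon_r>0$, for the problem of deciding whether $((2^r-1)m+k)/2^r$ out of $m$ given clauses of size $r$ can be satisfied. For $r=2$ the size is $O(k^{1.82})$. This improves the kernel with $O(k^2)$ clauses of Alon, Gutin, Kim, Szeider and Yeo (Algorithmica, 61, 2011). Later work had reduced the number of variables in that kernel, but not its size.

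The polynomial that represents a \textsc{No}-instance may have $\Omega(k^2)$ terms. We show that it can nevertheless be evaluated by a Boolean circuit of subquadratic size. The proof combines a probabilistic argument with a decomposition of tensors and fast rectangular matrix multiplication.

We also prove that there is no kernel or bikernel of size $O(k^{2r/(r+1)-\epsilon})$, even a randomized one, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. For randomized bikernels this exponent is exact: we construct one of size $O(k^{2r/(r+1)}\log^3k)$.
\end{abstract}

\section{Introduction}

A random truth assignment satisfies, on average, $(1-2^{-r})m$ out of $m$ clauses of size $r$, and there are formulas for which no assignment does better. Mahajan, Raman and Sikdar~\cite{MRS} asked how hard it is to exceed this bound by a prescribed amount. In the problem {\MST} the amount is $k/2^r$, and $k$ is the parameter. The main theorem of Alon, Gutin, Kim, Szeider and Yeo~\cite{AGKSY} states that {\MST} is fixed-parameter tractable and has a kernel with $O(k^2)$ clauses.

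Their proof represents an instance by a polynomial $X$ on $\{-1,1\}^n$ and shows that $\max X<k$ forces $X$ to have $O(k^2)$ terms. This estimate cannot be improved, since $n-(x_1+\dots+x_n)^2$ has $\binom n2$ terms and never exceeds $n$. In this paper we show that the kernel can be improved all the same.

In Section~\ref{sec:circ} we observe that a small circuit for $X$ is enough to give a small kernel. In Section~\ref{sec:r} we construct such a circuit and obtain our main result, Theorem~\ref{thm:main}: a deterministic kernel of $O(k^{2-\epsilon_r})$ bits for every fixed $r$. The idea is that, in a \textsc{No}-instance, the coefficients of $X$ lie in a few dense boxes, on each of which they are close to a sum of a few matrices of low rank. Short partial sums of $X$ are integers, so they can be recovered exactly from this approximation. Matrix multiplication produces all these partial sums at once.

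The saving $\epsilon_r$ given by the general argument is very small. In Section~\ref{sec:two} we use semidefinite programming to obtain a kernel of size $O(k^{1.82})$ for $r=2$.

In Section~\ref{sec:lower} we show that the exponent cannot be brought below $2r/(r+1)$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We also show that $2r/(r+1)$ is attained, up to logarithmic factors, if the reduction may use randomness and may output an instance of another problem. Section~\ref{sec:csp} treats other Boolean constraints, and Section~\ref{sec:disc} lists what remains open.

\paragraph{Related Work}
The number of \emph{variables} in the kernel of \cite{AGKSY} was reduced to $O(k\log k)$ by Crowston et al.~\cite{CGJKR} and to $O(k)$ by Kim and Williams~\cite{KW}, with a better constant in~\cite{CFG}. This gives running time $2^{O(k)}+m^{O(1)}$; see the survey~\cite{GY}. These kernels may still have $\Theta(k^2)$ constraints, and we know of no earlier subquadratic bound on the size. When the parameter is the number of variables, tight compression bounds were proved by Dell and van Melkebeek~\cite{DvM} for satisfiability and by Jansen and W{\l}odarczyk~\cite{JW} for Boolean \textsc{Max-CSP}. The number $2r/(r+1)$ is the exponent in the Bohnenblust--Hille inequality (see~\cite{DMP}), which implies that an integer polynomial with $|X|\le k$ has $O(k^{2r/(r+1)})$ terms. The example above shows that this fails under the one-sided condition $X\le k$. We credit the techniques we borrow where they are used.

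\section{Preliminaries}

Throughout, $r\ge2$ is fixed and implied constants may depend on it. The notation $\tO$ hides a factor $(\log k)^{O(1)}$, and $[n]=\{1,\dots,n\}$. An \emph{$r$-CNF formula} $F$ is a multiset of clauses, each with $r$ literals on distinct variables. Truth values are $\pm1$, and $\sat(F)$ is the largest number of clauses satisfied by one assignment.

\begin{center}
\fbox{~\begin{minipage}{11cm}
{\MST}

\smallskip
\emph{Instance:} An $r$-CNF formula $F$ with $m$ clauses, and an integer $k\ge0$.

\smallskip
\emph{Parameter:} $k$.

\smallskip
\emph{Question:} Does $\sat(F)\ge(1-2^{-r})m+k/2^r$ hold?
\end{minipage}~}
\end{center}

A \emph{bikernelization} \cite{AGKSY} maps, in polynomial time, an instance with parameter $k$ to an equivalent instance of some decidable parameterized problem, whose length is bounded by a function of $k$. This function is the \emph{size} of the bikernel. We measure it in bits and include the new parameter. If the two problems coincide, we speak of a \emph{kernel}. A \emph{randomized} bikernelization always obeys the size bound and preserves the answer with probability at least $2/3$.

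Let $X_F$ be the multilinear polynomial to which each clause of $F$ contributes $1$ when satisfied and $1-2^r$ when falsified. It has the form
\begin{equation}\label{eq:X}
X=\sum_{1\le|I|\le r}c_Ix_I,\qquad x_I=\prod_{i\in I}x_i,\qquad c_I\in\mathbb Z,
\end{equation}
and $(F,k)$ is a \textsc{Yes}-instance if and only if $\max X_F\ge k$. Here the maximum is over all $\pm1$ assignments. We need three known facts about such polynomials.

\begin{lemma}\label{lem:known}
Let $X$ have the form \eqref{eq:X}.
\begin{enumerate}
\item[(i)] {\normalfont\cite{AGKSY}} We have $\max X\ge(\sum c_I^2)^{1/2}/(2\cdot3^r)$.
\item[(ii)] {\normalfont\cite{CFG}} In polynomial time, $X$ can be replaced by a polynomial of the form \eqref{eq:X} with the same maximum and with at most $r\max X$ variables.
\item[(iii)] {\normalfont\cite{AGKSY}} There is an $r$-CNF formula $F$ with $2^{r-1}\sum|c_I|$ clauses and $X_F=2^{r-1}X$. It can be found in time polynomial in its length.
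\end{enumerate}
\end{lemma}

For (iii), write $X$ as a sum of terms $\pm x_I$. Extend each $I$ to a set of $r$ variables, and take one clause to forbid each assignment of this set that makes the term negative.

We call $X$ \emph{reduced} (for $k$) if it has the form \eqref{eq:X}, its variables are among $x_1,\dots,x_n$ with $n=rk$, and $\sum c_I^2\le4\cdot9^rk^2$. By (i) and (ii), in polynomial time we can either answer \textsc{Yes} or replace $X_F$ by a reduced polynomial. For bounded $k$ the latter can be maximized by inspection, so our algorithms may assume that $k$ is large.

Three standard facts will be used (see \cite{OD}). First, a multilinear polynomial that is nonnegative on $\{-1,1\}^n$ is nonnegative on $[-1,1]^n$. Second, a polynomial $p$ of degree at most $r$ in independent random signs satisfies the hypercontractive inequality
\[
\Exp|p|^q\le(q-1)^{qr/2}(\Exp p^2)^{q/2}\qquad(q\ge2).
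\]
Third, independent random signs $\sigma_i$ satisfy Hoeffding's inequality $\Prob(\sum a_i\sigma_i\ge\lambda)\le\exp(-\lambda^2/(2\sum a_i^2))$ for $\lambda>0$.

\section{Kernels from Circuits}\label{sec:circ}

All circuits are Boolean and have fan-in two.

\begin{lemma}\label{lem:circ}
Let $1\le\gamma\le2$. Suppose that a polynomial-time algorithm, given a reduced $X$, either correctly reports that $\max X\ge k$ or outputs a circuit with $\tO(k^\gamma)$ gates that computes $X(x)$ from $x$. Then {\MST} has a kernel of size $\tO(k^\gamma)$.
\end{lemma}
\begin{proof}
In the first case output a fixed \textsc{Yes}-instance. In the second, extend the circuit so that it tests whether $X(x)\ge k$, and write it with AND gates and negations. For $u,v,w\in\{0,1\}$, the expression $uv-2uw-2vw+3w$ is zero if $w=uv$ and positive otherwise. Introduce a variable for each input and each AND gate, and represent the negation of $u$ by $1-u$. Let $Q$ be the sum of these expressions over all AND gates, plus one minus the output. Then $Q\ge0$, and $Q$ has a zero if and only if $\max X\ge k$.

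In $\pm1$ variables, $4Q$ has degree at most two and integer coefficients of total absolute value $\tO(k^\gamma)$. Let $\mu\ge0$ be its constant term. Then $\mu-4Q$ has the form \eqref{eq:X}, and its maximum is at least $\mu$ if and only if $\max X\ge k$. Apply Lemma~\ref{lem:known}(iii) to it, and take the parameter $2^{r-1}\mu$. Each clause takes $O(\log k)$ bits.
\end{proof}

Call a number \emph{short} if it has $O(\log k)$ binary digits before and after the point. An arithmetic operation on short numbers costs $\tO(1)$ gates.

\begin{lemma}[\normalfont Coppersmith \cite{Cop}, Le Gall \cite{LG}]\label{lem:mm}
Fix $\eta>0$ and let $q\le k^{O(1)}$. In polynomial time one can construct a circuit that multiplies a $q\times\rho$ matrix by a $\rho\times q$ matrix, both with short entries, and has
\begin{enumerate}
\item[(i)] $\tO(q^{2+\eta})$ gates if $\rho=O(q^{1/4})$;
\item[(ii)] $\tO(q^{2.047})$ gates if $\rho=O(q^{1/2})$.
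\end{enumerate}
\end{lemma}

These are the bounds $\omega(1,1,1/4)=2$ and $\omega(1,1,1/2)\le2.046681$ of \cite[Theorem~1.1 and Table~1]{LG} for bilinear algorithms over $\mathbb Q$. To get Boolean circuits, take one fixed bilinear algorithm, clear its denominators, apply it recursively, and divide at the end. Each of the $O(\log k)$ levels of recursion adds $O(1)$ digits, so all numbers stay short.

\section{MAX-$r$-SAT}\label{sec:r}

We first show that the coefficients of a \textsc{No}-instance have little correlation with any tensor whose spectral norms are all small. We then cover the coefficients by boxes, decompose them on each box, and assemble the circuit.

\subsection{A Representation by Tensors}

A \emph{tensor} on a set $W$ of coordinates is a function $e:[n]^W\to\mathbb R$; its \emph{order} is $|W|$. The norms $\|e\|_1,\|e\|_2,\|e\|_\infty$ and the inner product are taken entrywise. We write $s_U$ for the restriction of a tuple $s$ to $U\subseteq W$, and put
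\[
x_s=\prod_{i\in W}x_{s_i},\qquad e[x]=\sum_se(s)x_s.
\]
A \emph{cut} is a nonempty proper subset $Z$ of $W$. It turns $e$ into a matrix with rows indexed by $s_Z$ and columns by $s_{W\setminus Z}$. Let $\|e\|_Z$ be the spectral norm of this matrix.

A \emph{box} is a set $\B=\prod_{U\in\pi}A_U$, where $\pi$ is a partition of $W$ and $A_U\subseteq[n]^U$. Its indicator tensor is $\one_\B$. A set $Z$ \emph{splits} a part $U$ if both $U\cap Z$ and $U\setminus Z$ are nonempty.

For a multilinear polynomial $g$, define a tensor $g^{(d)}$ on $[d]$ as follows: $g^{(d)}(s)$ is the coefficient of $x_s$ in $g$ if the entries of $s$ are distinct, and is $0$ otherwise. Thus
\begin{equation}\label{eq:parts}
X(x)=\sum_{d=1}^rX^{(d)}[x]/d!.
\end{equation}
A \emph{slice} of a tensor is obtained by fixing the values of some of its coordinates (possibly none, but not all).

\subsection{The Tensors of a No-Instance}

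Small spectral norms are known to make a polynomial behave like a Gaussian variable \cite{NP,DS}, and the estimates below are in that spirit. Setting one class of variables according to partial derivatives in the others is also a known device \cite{KN,Barak}.

\begin{lemma}\label{lem:key}
Fix $\eta>0$ and let $k^\eta\le R\le k^{1/2}$. Let $X$ be reduced with $\max X\le k$, and let $c$ be a slice of $X^{(d)}$. Let $e$ be a tensor on the same coordinates as $c$ such that
\[
\|e\|_2=O(k),\qquad\|e\|_\infty=O(k^{1/4}),\qquad\|e\|_Z=O(k/R)\ \text{ for every cut }Z.
\]
Then $|\langle c,e\rangle|=O(k^2R^{-1/r})$.
\end{lemma}
\begin{proof}
Let $a$ be the order of $c$. We may assume that the values fixed in forming $c$ are distinct, as otherwise $c=0$. Let $T$ be the set of these values. For $y\in\{-1,1\}^T$, let $g_y$ be obtained from $k-X$ by substituting $y$. Then $c=-\Exp_y(y_T\,g_y^{(a)})$, so it suffices to bound $\langle g^{(a)},e\rangle$ for each $g=g_y$. This polynomial is nonnegative on $[-1,1]^n$. Its coefficients are integers whose squares sum to $O(k^2)$, and hence their absolute values also sum to $O(k^2)$.

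Partition $[n]$ at random into classes $V_1,\dots,V_a$. A tuple with distinct entries lies in $V_1\times\dots\times V_a$ with probability $a^{-a}$, and restricting $e$ to this product increases none of its norms. So we may assume that $e$ is supported on one such product. For a suitable constant $C$ and a suitable sign, $\phi=\pm e/(Ck)$ satisfies
\[
\langle g^{(a)},\phi\rangle\ge0,\qquad\|\phi\|_2\le1,\qquad\|\phi\|_\infty\le k^{-3/4},\qquad\|\phi\|_Z\le1/R
\]
for all cuts $Z$. It follows that
\begin{equation}\label{eq:row}
\text{fixing one coordinate of $\phi$ leaves a tensor of $2$-norm at most $1/R$.}
\end{equation}
Indeed, for $a\ge2$ what remains is a row of a matrix of norm at most $1/R$, and for $a=1$ it is a single entry.

Put $t=R^{1/r}$. For $i\notin V_1$ let $\xi_i$ be independent random signs, and for $l\in V_1$ set
\[
\xi_l=-t\sum_{s:\,s_1=l}\phi(s)\,\xi_{s_2}\cdots\xi_{s_a}.
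\]
By \eqref{eq:row}, $\Exp\xi_l^2\le t^2/R^2\le k^{-\eta}$. The hypercontractive inequality and Markov's inequality show that $\Prob(\xi\notin[-1,1]^n)$ decays faster than any power of $k$. Since $|g(\xi)|\le k^{O(1)}$ always, we get
\begin{equation}\label{eq:pos}
\Exp g(\xi)\ge-O(1).
\end{equation}

We now expand $\Exp g(\xi)$. The monomials of $g$ with no variable in $V_1$ contribute the constant term of $g$, which is $O(k)$. Those with exactly one variable in $V_1$ contribute $-t\langle g^{(a)},\phi\rangle$. Those with $j\ge2$ variables in $V_1$ and $b$ variables outside contribute $(-t)^j\Sigma/(j!\,b!)$, where
\[
\Sigma=\sum_{s^1,\dots,s^j,u}G(s^1_1,\dots,s^j_1,u)\,\phi(s^1)\cdots\phi(s^j)\;
\Exp\Big(\xi_u\prod_{i=1}^j\xi_{s^i_2}\cdots\xi_{s^i_a}\Big)
\]
and $G$ equals $g^{(j+b)}$ on $V_1^j\times([n]\setminus V_1)^b$ and zero elsewhere. We claim that $\Sigma=O(k/R)$. As $t^j\le R$, the claim and \eqref{eq:pos} give $t\langle g^{(a)},\phi\rangle=O(k)$, which proves the lemma.

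For independent signs, the formula expressing moments through cumulants reads
\[
\Exp(\xi_{i_1}\cdots\xi_{i_h})=\sum_{\mathcal P}\prod_{B\in\mathcal P}\kappa_{|B|}\,\one[\text{the $i_p$, $p\in B$, are all equal}].
\]
Here $\mathcal P$ runs over the partitions of $[h]$, and the $\kappa_i$ are absolute constants with $\kappa_1=0$. So $\Sigma$ is a combination, with bounded coefficients, of $O(1)$ sums $\Sigma_{\mathcal P}$. In $\Sigma_{\mathcal P}$ the expectation is omitted, the indices in each block of $\mathcal P$ are identified, and every block has at least two elements.

If two indices of the same factor are identified, then $\Sigma_{\mathcal P}=0$, because $G$ and $\phi$ vanish on tuples with a repeated entry. Otherwise each summation index, including each $s^i_1$, occurs in at least two factors and at most once in each. Any sum of this kind is bounded in absolute value by the product of the $2$-norms of its factors. This \emph{product bound} follows by applying, to one index at a time, the inequality
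\begin{equation}\label{eq:cs}
\sum_i|f_1(i)\cdots f_h(i)|\le\|f_1\|_2\cdots\|f_h\|_2\qquad(h\ge2).
\end{equation}
We have $\|G\|_2=O(k)$, and we gain a further factor $1/R$ in each of three cases.

\emph{Case 1: some index occurs in at least three factors.} One of these is a copy of $\phi$. Fix the value of the index and apply the product bound. That copy contributes at most $1/R$, by \eqref{eq:row}. Now sum over the value, applying \eqref{eq:cs} to the other factors that contain the index. This gives $|\Sigma_{\mathcal P}|\le\|G\|_2/R$.

\emph{Case 2: every index occurs in exactly two factors, and two copies of $\phi$ share an index.} Sum first over all the indices shared by these two copies. In either copy they form a cut, since the first coordinate is not among them. The result is thus a product of two matrices, and its $2$-norm is at most $\|\phi\|_Z\|\phi\|_2\le1/R$. The product bound for the remaining sum gives $|\Sigma_{\mathcal P}|\le\|G\|_2/R$.

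\emph{Case 3: no two copies of $\phi$ share an index.} Then every index occurs in $G$, and $|\Sigma_{\mathcal P}|\le\|G\|_1\|\phi\|_\infty^j=O(k^{1/2})=O(k/R)$.
\end{proof}

\subsection{A Cover by Boxes}

We fix the following parameters:
\[
M=4\cdot9^rr!\,k^2,\qquad L=64r^2,\qquad\delta=L^{-2r},\qquad\Delta_1=\lfloor k^\delta\rfloor,\qquad\Delta_{\ell+1}=\Delta_\ell^L.
\]
For large $k$ we have $2\le\Delta_1$ and $\Delta_{2r+1}\le k$. If $X$ is reduced, then $X^{(d)}$ has at most $M$ nonzero entries.

The next lemma covers any set of this size by a few boxes that are not much larger than $M$ and are very sparse across every cut that splits a part. Sorting tuples by the degrees of their projections is a standard first step; compare \cite{ANSTV}.

\begin{lemma}\label{lem:box}
Let $d\le r$ and $E\subseteq[n]^d$ with $|E|\le M$. In polynomial time one can find $\tO(1)$ boxes that cover $E$, any two of which share at most $2M/\Delta_1$ tuples. Each box $\B=\prod_{U\in\pi}A_U$ comes with a number $\Delta\in\{\Delta_1,\dots,\Delta_{2r}\}$, integers $N_U\ge|A_U|$, and a set of \emph{marked} singleton parts, such that
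\begin{enumerate}
\item[(i)] $\prod_{U\in\pi}N_U\le M\Delta$;
\item[(ii)] $N_U\le\Delta$ if $U$ is marked, and $N_U>\Delta^L$ otherwise;
\item[(iii)] $\|\one_\B\|_Z^2\le4M\Delta^{2-L}$ for every cut $Z$ that splits a part.
\end{enumerate}
\end{lemma}
\begin{proof}
For a nonempty $U\subseteq[d]$ and $t\in[n]^U$, let $\deg t$ be the number of $s\in E$ with $s_U=t$. If $\deg t>0$, let $N(t)$ be the power of two with
\[
M/\deg t\le N(t)<2M/\deg t,
\]
and let the \emph{type} of $t$ be the list of the numbers $N(t_{U'})$ for $\emptyset\ne U'\subseteq U$. There are $\tO(1)$ types. Note that $N(t_{U'})\le N(t)$, and that at most $N$ tuples $t\in[n]^U$ have $N(t)=N$.

A \emph{pattern} is a partition $\pi$ of $[d]$ in which some singleton parts are marked. Its \emph{level} is the number of parts plus the number of marks, which lies between $1$ and $2r$. A pattern \emph{refines} $\pi$ if each of its parts lies in a part of $\pi$ and it keeps all marks of $\pi$. A proper refinement has a higher level. A pattern $\pi$ of level $\ell$ is \emph{admissible} for $s\in[n]^d$ if $\deg s_U>0$ for all $U\in\pi$,
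\[
\prod_{U\in\pi}N(s_U)\le M\Delta_\ell,\qquad\text{and}\qquad N(s_U)\le\Delta_\ell\ \text{ for all marked }U.
\]
It is \emph{final} for $s$ if it is admissible and no proper refinement is.

The unmarked pattern with one part is admissible for every $s\in E$, so every $s\in E$ has a final pattern. Whether $\pi$ is final for $s$ depends only on the types of the $s_U$, $U\in\pi$. For each pattern $\pi$ and each choice of types that makes it final, take the box $\B=\prod A_U$, where $A_U$ consists of all tuples of the chosen type. These $\tO(1)$ boxes cover $E$. Put $\Delta=\Delta_\ell$, where $\ell$ is the level of $\pi$. For a nonempty subset $U$ of a part, let $N_U$ be the common value of $N(s_U)$ on $\B$. Then $N_U\ge|A_U|$ for $U\in\pi$, and (i) and the first half of (ii) hold by definition.

Suppose that an unmarked part $U$ has $N_U\le\Delta_{\ell+1}$. Break $U$ into singletons and mark them all. The new level is at least $\ell+|U|$, and each new singleton has value at most $N_U\le\Delta_{\ell+1}$. The new product is at most
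\[
M\Delta_\ell N_U^{|U|-1}\le M\Delta_{\ell+1}^{|U|}\le M\Delta_{\ell+|U|}.
\]
So this refinement is admissible, a contradiction. This proves (ii).

Let $Z$ split a part $U$ into $U_1$ and $U_2$. Put $N=\prod_{U'\in\pi}N_{U'}$ and $N'=NN_{U_1}N_{U_2}/N_U$. Replacing $U$ by $U_1$ and $U_2$ does not give an admissible pattern, so $N'>M\Delta^L$. Each $t\in A_U$ has degree at least $M/N_U$, while $t_{U_i}$ has degree less than $2M/N_{U_i}$. Hence the zero-one matrix of $A_U$ has row sums at most $2N_U/N_{U_1}$ and column sums at most $2N_U/N_{U_2}$. Its squared spectral norm is at most the product of these two bounds. The matrix of $\one_\B$ is the Kronecker product of this matrix with those of the other sets $A_{U'}$, whose squared norms are at most $N_{U'}$. Therefore
\[
\|\one_\B\|_Z^2\le\frac{N}{N_U}\cdot\frac{4N_U^2}{N_{U_1}N_{U_2}}=\frac{4N^2}{N'}\le4M\Delta^{2-L},
\]
which is (iii).

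Finally, let $\B$ and $\B'$ be boxes of the family with a common tuple $s$. Let their patterns be $\pi$ and $\pi'$, of levels $\ell\ge\ell'$. Suppose first that a part $Z$ of $\pi'$ splits a part of $\pi$. The matrix of $\one_{\B'}$ for the cut $Z$ has rank one, so
\[
|\B\cap\B'|=\langle\one_\B,\one_{\B'}\rangle\le\|\one_\B\|_Z\,|\B'|^{1/2}\le2M\Delta_\ell^{(3-L)/2}\le2M/\Delta_1.
\]
Otherwise every part of $\pi$ lies in a part of $\pi'$. A singleton $U$ marked in $\pi'$ is then a part of $\pi$ with $N(s_U)\le\Delta_\ell$, so by (ii) it is marked in $\pi$. Thus $\pi$ refines $\pi'$. Both are final for $s$, so $\pi=\pi'$. The types agree as well, since they are those of $s$, and so $\B$ and $\B'$ are the same member of the family.
\end{proof}

\subsection{A Decomposition on a Box}

We use a variant of the greedy decomposition of Frieze and Kannan~\cite{FK}. Allowing pieces to be deleted gives property (iii) below.

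\begin{lemma}\label{lem:dec}
Let $c$ be an integer tensor of order at most $r$ with $\|c\|_2=O(k)$, supported on a box $\B$, and let $R\le k$ be a positive integer. In polynomial time one can write $c=S+P_1+\dots+P_\rho+e$, where all terms are supported on $\B$ and have short entries, and
\begin{enumerate}
\item[(i)] $S$ has $O(k^2/R^2)$ nonzero entries, $\rho=O(R^2)$, and each $P_i$ has the form $u_i(s_Z)v_i(s_{W\setminus Z})$ for some cut $Z$ that splits no part, where $u_i$ and $v_i$ have short entries;
\item[(ii)] $\|e\|_2=O(k)$, $\|e\|_\infty\le2R$, and $\|e\|_Z\le8k/R$ for every cut $Z$ that splits no part;
\item[(iii)] $\|e\|_2^2\le\langle c,e\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta=k/R$. We keep a list of \emph{pieces} $P$, initially empty, and write $e=c-\sum P$. We apply the following moves for as long as possible.
\begin{enumerate}
\item If $|e(s)|>2R$, add the piece whose only nonzero entry is at $s$ and equals $\pm R$, with the sign of $e(s)$.
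\item If $\|e\|_Z>8\theta$ for a cut $Z$ that splits no part, add a piece $P$ of rank one for this cut with $\theta\le\|P\|_2\le2\theta$ and $\langle e,P\rangle\ge4\theta\|P\|_2$. Such a piece is found by approximating a top pair of singular vectors, scaling, and rounding to a fixed number $O(\log k)$ of binary places. As $\B$ is a rectangle for this cut, $P$ can be taken to be supported on $\B$.
\item If a piece $P$ on the list has $\langle e,P\rangle<0$, delete it.
\end{enumerate}
Let $\Psi=\|e\|_2^2+2\sum\|P\|_2^2$. In the first two moves $\langle e,P\rangle\ge2\|P\|_2^2$, and $\Psi$ changes by $3\|P\|_2^2-2\langle e,P\rangle$. In the third it changes by $2\langle e,P\rangle-\|P\|_2^2$. So every move lowers $\Psi$ by at least $\|P\|_2^2\ge1$. Hence $\Psi=O(k^2)$ throughout, and the process stops after $O(k^2)$ moves.

Let $S$ be the sum of the remaining pieces of the first kind, and let $P_1,\dots,P_\rho$ be the others. The bound on $\Psi$ and the stopping conditions give (i) and (ii). Also $\langle c-e,e\rangle=\sum\langle P,e\rangle\ge0$, which is (iii).
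\end{proof}

\subsection{The Kernel for General $r$}

The last ingredient is to add up vectors in groups before applying rectangular matrix multiplication. This idea comes from Valiant's algorithm for finding correlated vectors~\cite{Val}.

\begin{theorem}\label{thm:main}
For every fixed $r\ge2$, the problem {\MST} has a kernel of size $\tO(k^{2-\delta})$, where $\delta=(8r)^{-4r}$. The kernel is computed in deterministic polynomial time.
\end{theorem}
\begin{proof}
Let $X$ be reduced, fix $d\le r$, and put $c=X^{(d)}$. By Lemma~\ref{lem:circ} and \eqref{eq:parts}, it suffices to detect that $\max X\ge k$ or to compute $c[x]$ with $\tO(k^2/\Delta_1)$ gates. Apply Lemma~\ref{lem:box} to the support of $c$. The tensor $c-\sum_\B c\one_\B$ is nonzero only where two boxes meet. So it has $\tO(k^2/\Delta_1)$ nonzero entries, and we evaluate it term by term. It remains to compute $(c\one_\B)[x]$ for a single box $\B$, with associated number $\Delta$, using $\tO(k^2/\Delta)$ gates.

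If all parts are marked, then $|\B|\le\Delta^r\le k$ and we evaluate term by term. Otherwise, fix the marked coordinates in each of the at most $\Delta^r$ possible ways. Let $c'$ be one of the resulting slices of $c$. Let $W$ be its set of coordinates, and let $\B'$ be the product of the sets $A_U$ over the unmarked parts. It suffices to compute $(c'\one_{\B'})[x]$ with
\begin{equation}\label{eq:budget}
\tO(k^2/\Delta^{r+1})
\end{equation}
gates.

\emph{Approximation.} Put $R=\Delta^{7r^2}$ and $b=\Delta^{r+3}$. Since $\Delta_1\le\Delta$ and $\Delta^L\le k$, we have $k^\delta\le R\le k^{1/4}$. Use Lemma~\ref{lem:dec} to write $c'\one_{\B'}=S+\sum P_i+e$. If a cut $Z$ of $W$ splits a part, then Lemma~\ref{lem:box}(iii) gives
\[
\|e\|_Z\le\|e\|_\infty\|\one_{\B'}\|_Z\le2R\,\|\one_\B\|_Z=O(Rk\Delta^{1-32r^2})=O(k/R).
\]
The other cuts are covered by Lemma~\ref{lem:dec}(ii). So $e$ satisfies the hypotheses of Lemma~\ref{lem:key}. If $\max X\le k$, that lemma and Lemma~\ref{lem:dec}(iii) yield
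\[
\|e\|_2^2\le\langle c'\one_{\B'},e\rangle=\langle c',e\rangle\le Ck^2/\Delta^{7r}
\]
for a constant $C$ depending only on $r$. The algorithm tests whether $\|e\|_2^2\le Ck^2/\Delta^{7r}$, and reports $\max X\ge k$ if this fails.

Assume that the test is passed. The number of entries of $e$ of absolute value above $1/(3b)$ is at most $9b^2\|e\|_2^2=O(k^2/\Delta^{5r-6})$, and $5r-6\ge r+1$. Move these entries from $e$ to $S$. Now $S$ has $O(k^2/\Delta^{r+1})$ nonzero entries, and $\|e\|_\infty\le1/(3b)$.

\emph{Rounding.} Choose an unmarked part $U_0$. As $N_{U_0}\ge b$, we can divide $A_{U_0}$ into at most $2N_{U_0}/b$ groups of at most $b$ elements. A \emph{cell} is the product of one group with one element of each other factor of $\B'$. The cells partition $\B'$, and there are at most $2M\Delta/b=O(k^2/\Delta^{r+2})$ of them. For every cell $K$ and every $x\in\{-1,1\}^n$, the integer $\sum_{s\in K}c'(s)x_s$ is within $1/3$ of
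\begin{equation}\label{eq:cell}
\sum_{s\in K}S(s)x_s+\sum_{i=1}^\rho\sum_{s\in K}P_i(s)x_s.
\end{equation}
The circuit computes \eqref{eq:cell} for every cell, rounds each value to the nearest integer, and adds the results. The terms involving $S$, the rounding and the final addition all fit within \eqref{eq:budget}.

\emph{Matrix multiplication.} It remains to compute the double sum in \eqref{eq:cell} for all cells. There are $O(1)$ cuts, so it is enough to treat the pieces $P_i$ that belong to one cut $Z$. We may assume that $U_0\subseteq Z$. A cell has the form $J\times\{t\}$, where $J$ is a set of tuples on $Z$ and $t$ is a tuple on $W\setminus Z$. The numbers we need are
\[
\sum_i\Big(\sum_{s\in J}u_i(s)x_s\Big)\big(v_i(t)x_t\big).
\]
These are the entries of a product of two matrices, with inner dimension $O(R^2)$.

Let $N'$ and $N''$ be the products of the $N_U$ over the parts in $Z$ and in $W\setminus Z$, respectively. Both exceed $\Delta^L$, and $N'N''\le M\Delta$. Computing the two matrices term by term therefore takes
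\[
\tO(R^2(N'+N''))=\tO(k^2\Delta^{14r^2+1-L})
\]
gates, which is within \eqref{eq:budget}. Pad them with zeros so that the outer dimensions are $n_1=\lceil2N'/b\rceil$ and $n_2=N''$. Both are at least $q=R^8=\Delta^{56r^2}$. So the product breaks into $O(n_1n_2/q^2)$ products with outer dimensions $q$ and inner dimension $O(q^{1/4})$. By Lemma~\ref{lem:mm}(i) with $\eta=1/L$, these take
\[
\tO(n_1n_2\,q^{1/L})=\tO\big((k^2\Delta/b)\cdot\Delta\big)=\tO(k^2/\Delta^{r+1})
\]
gates in total. This establishes \eqref{eq:budget}. All tensors used have $k^{O(1)}$ entries, so the construction takes polynomial time.
\end{proof}

\section{MAX-$2$-SAT}\label{sec:two}

For $r=2$, semidefinite programming gives the approximation of low rank directly, and the saving is much larger.

\begin{theorem}\label{thm:two}
The problem {\MTT} has a kernel of size $O(k^{1.82})$, computed in deterministic polynomial time.
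\end{theorem}

We use two known results. Charikar and Wirth~\cite{CW} proved that every symmetric $n\times n$ matrix $A$ with zero diagonal satisfies
\begin{equation}\label{eq:cw}
\max\{\langle A,Y\rangle:\ Y\succeq0,\ Y_{ii}=1\text{ for all }i\}\le O(\log n)\max_{x\in\{-1,1\}^n}x^TAx.
\end{equation}
By duality, the left side is the least trace of a diagonal matrix $D$ with $D-A\succeq0$. The second result is the deterministic Johnson--Lindenstrauss lemma of Engebretsen, Indyk and O'Donnell~\cite{EIO}, applied to the sums and differences of pairs of normalized vectors. Given $u_1,\dots,u_n\in\mathbb R^n$ and $0<\gamma<1$, it finds in time polynomial in $n/\gamma$ vectors $v_1,\dots,v_n$ of dimension $O(\gamma^{-2}\log n)$ with
\begin{equation}\label{eq:jl}
|\langle v_i,v_j\rangle-\langle u_i,u_j\rangle|\le\gamma\|u_i\|_2\|u_j\|_2\qquad\text{for all }i,j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
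Let $X$ be reduced, so that $n=2k$. Its linear part costs $\tO(k)$ gates. Its quadratic part is given by $x^TAx=X(x)+X(-x)$, where $A=X^{(2)}$. Solve the dual program approximately and round up. This gives a diagonal matrix $D$ with positive integers on the diagonal, such that $G=D-A\succeq0$ and $\tr D$ exceeds the optimum by $O(k)$. By \eqref{eq:cw}, either $\tr D=O(k\log k)$ or we may report that $\max X\ge k$. In the first case it remains to compute $x^TGx=\tr D-x^TAx$.

Write $G_{ij}=\langle u_i,u_j\rangle$. Then $\|u_i\|_2\ge1$ and $\sum\|u_i\|_2\le\sum\|u_i\|_2^2=\tO(k)$. Put $b=k^{1/9}$. Only $\tO(k/b^2)$ indices have $\|u_i\|_2>b/2$. We evaluate their rows and columns term by term, with $\tO(k^{16/9})$ gates. Divide the other indices greedily into $\tO(k^{8/9})$ groups $I$ with $\sum_{i\in I}\|u_i\|_2\le b$.

Find vectors $v_i$ of dimension $\tO(k^{4/9})$ that satisfy \eqref{eq:jl} with $\gamma=1/(3b^2)$. By starting from $\gamma/2$ we can absorb the numerical errors and give them short entries. Put $v_I=\sum_{i\in I}x_iv_i$. For any two groups $I$ and $J$, the integer $\sum_{i\in I,\,j\in J}G_{ij}x_ix_j$ is within $1/3$ of $\langle v_I,v_J\rangle$, so it is recovered by rounding. Computing all the $v_I$ takes $\tO(k^{13/9})$ gates. By Lemma~\ref{lem:mm}(ii), all their inner products take $\tO(k^{(8/9)\cdot2.047})$ gates. Since $(8/9)\cdot2.047<1.82$, Lemma~\ref{lem:circ} completes the proof.
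\end{proof}

\section{The Limit of Compression}\label{sec:lower}

\subsection{A Lower Bound}

We use Drucker's theorem~\cite{Dru}, in the form given by Dell~\cite[Theorem~1]{Dell}.

\begin{lemma}\label{lem:drucker}
Let $\mathcal L,\mathcal L'$ be languages, and let $\epsilon>0$ and $e_s,e_c\ge0$ be constants with $e_s+e_c<1$. Suppose that a randomized polynomial-time algorithm maps any $t$ strings of length $s$ to one string of length at most $t^{1-\epsilon}s^{O(1)}$. Suppose that the output lies in $\mathcal L'$ with probability at most $e_s$ if no input lies in $\mathcal L$, and with probability at least $1-e_c$ if exactly one does. Then $\mathcal L\in\mathrm{coNP/poly}$.
\end{lemma}

As in the compositions of Dell and Marx~\cite{DM}, we place $N^r$ instances on a grid. Here we also give them random signs, so that they largely cancel one another. This keeps the parameter close to $N^{(r+1)/2}$.

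\begin{theorem}\label{thm:lower}
Let $r\ge2$ and $\epsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the problem {\MST} has no kernel or bikernel of size $O(k^{2r/(r+1)-\epsilon})$, even a randomized one.
\end{theorem}
\begin{proof}
We may assume that $\epsilon<1$. Take $t$ instances of \textsc{Max-Cut} of length $s$. We may assume that each is a graph on $s$ vertices with a target $\theta\in[s]$. Put $\Theta=4s$ and $\nu=s+1$. Form a $\nu\times\nu$ matrix $A$ from the Laplacian of the graph and one further diagonal entry $\Theta-4\theta$. As $A\succeq0$, the maximum of $|u^TAv|$ over $u,v\in[-1,1]^\nu$ is attained with $u=v\in\{-1,1\}^\nu$. It equals $\Theta-4\theta$ plus four times the size of a maximum cut. So it is at least $\Theta$ exactly for \textsc{Yes}-instances. Let $N=\lceil t^{1/r}\rceil$ and, repeating instances if necessary, index the matrices as $A_{\mathbf i}$ with $\mathbf i=(i_1,\dots,i_r)\in[N]^r$.

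We describe a polynomial in zero-one variables. For $j\in[r]$ and $i\in[N]$, take vectors $\alpha_{j,i}$ and $\beta_{j,i}$ of $\nu$ variables each, and put $w_{j,i}=\alpha_{j,i}-\beta_{j,i}$. Say that $i$ is \emph{active} in direction $j$ if $w_{j,i}\ne0$. Take further variables $y_{j,1},\dots,y_{j,N-1}$, and the constants $y_{j,0}=0$ and $y_{j,N}=1$. With $|\cdot|$ denoting the sum of the entries, define
\[
\Pi_j=\sum_{i=1}^N\Big(y_{j,i-1}(1-y_{j,i})+(1+y_{j,i-1}-y_{j,i})(|\alpha_{j,i}|+|\beta_{j,i}|)\Big)\ge0.
\]
The first term counts the descents of the sequence $y_{j,0},\dots,y_{j,N}$. The second is at least $1$ at each active index that is not an ascent. The sequence has one more ascent than descents, so $\Pi_j$ is at least the number of active indices minus one. On the other hand, $\Pi_j=0$ can be achieved with any one vector $w_{j,i}\in\{-1,1\}^\nu$ prescribed and the others zero.

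Choose independent random signs $\sigma_{\mathbf i}$, and an integer $\Lambda$ with
\[
\Lambda^2\ge8N^{r-1}\Theta^2\big(r\ln(3^\nu N)+2\big)
\]
that is within a constant factor of the least such integer. Writing $w(1)$ for the first entry of $w$, put
\[
Q_{\mathbf i}=\big(w_{1,i_1}^TA_{\mathbf i}\,w_{2,i_2}\big)\prod_{j=3}^rw_{j,i_j}(1),\qquad
Y=\sum_{\mathbf i}\sigma_{\mathbf i}Q_{\mathbf i}-\Lambda\sum_{j=1}^r\Pi_j.
\]
The polynomial $Y$ has degree at most $r$.

Suppose that instance $\mathbf i$ is a \textsc{Yes}-instance. Make only $i_j$ active in each direction $j$, with all $\Pi_j=0$ and $Q_{\mathbf i}\ge\Theta$. After negating $w_{1,i_1}$ if $\sigma_{\mathbf i}=-1$, we have $Y\ge\Theta$.

Suppose now that all instances are \textsc{No}-instances, so that always $|Q_{\mathbf i}|<\Theta$. For an assignment, let $a$ be the largest number of active indices in a direction. If $a\le1$, at most one $Q_{\mathbf i}$ is nonzero, and $Y<\Theta$. If $a\ge2$, then $\Lambda\sum\Pi_j\ge\Lambda a/2$. For a given $a$ there are at most $(3^\nu N)^{ra}$ choices of the vectors $w_{j,i}$. For each choice, at most $a^r\le aN^{r-1}$ of the $Q_{\mathbf i}$ are nonzero, and Hoeffding's inequality gives
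\[
\Prob\Big(\sum\sigma_{\mathbf i}Q_{\mathbf i}\ge\Lambda a/2\Big)\le\exp\Big(-\frac{\Lambda^2a}{8N^{r-1}\Theta^2}\Big)\le(3^\nu N)^{-ra}\exp(-2a).
\]
Hence $\max Y\ge\Theta$ with probability at most $\sum_{a\ge2}\exp(-2a)<1/10$.

Under a uniformly random assignment, $\Exp Q_{\mathbf i}=0$ and $\Exp\Pi_j=O(Ns)$. In $\pm1$ variables, $2^r(Y-\Exp Y)$ has the form \eqref{eq:X}, with coefficients polynomial in $s$ and $t$. Lemma~\ref{lem:known}(iii) turns the question whether $\max Y\ge\Theta$ into an instance of {\MST} with parameter
\[
k=2^{2r-1}(\Theta-\Exp Y)=O(\Lambda Ns)=O\big(t^{(r+1)/(2r)}\sqrt{\log2t}\;s^3\big).
\]
A bikernel as in the statement would shrink it to $t^{1-\epsilon/2}s^{O(1)}$ bits, with $e_c=1/3$ and $e_s=1/3+1/10$. By Lemma~\ref{lem:drucker}, \textsc{Max-Cut} would then lie in $\mathrm{coNP/poly}$.
\end{proof}

\subsection{A Matching Randomized Bikernel}

Although a \textsc{No}-instance may have $\Omega(k^2)$ terms, we show that there are few \textsc{No}-instances. A short fingerprint therefore identifies them.

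Let $\mathcal H$ be a family of functions from a set of size $p$ to a set of $q$ integers. A subset $\mathcal E$ of the domain is \emph{shattered} if there are integers $f_{-1}(I)<f_1(I)$, $I\in\mathcal E$, such that for every $\sigma\in\{-1,1\}^{\mathcal E}$ some member of $\mathcal H$ takes the value $f_{\sigma_I}(I)$ at every $I\in\mathcal E$. Natarajan's lemma~\cite{Nat} states that $|\mathcal H|\le(pq^2)^s$ if every shattered set has at most $s$ elements.

\begin{lemma}\label{lem:dom}
Let $P$ be a multilinear polynomial with constant term $k$. The number of reduced polynomials $h$ with $|h|\le P$ on $\{-1,1\}^n$ is at most $\exp(O(k^{2r/(r+1)}\log^2k))$.
\end{lemma}
\begin{proof}
Regard each such $h$ as the function that maps $I$ to the coefficient $\hat h(I)$ of $x_I$. The domain and the range have size $k^{O(1)}$. So it suffices to show that a shattered family $\mathcal E$ has size $s=O(k^{2r/(r+1)}\log k)$.

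Call a variable \emph{heavy} if it lies in more than $s^{1-1/r}$ members of $\mathcal E$. There are at most $rs^{1/r}$ heavy variables. For each $I\in\mathcal E$ choose $v(I)\in I$, not heavy if possible. A heavy variable is chosen only by sets consisting of heavy variables. Hence every variable is chosen at most $D=O(s^{1-1/r})$ times. By considering a random subset, we find $V\subseteq[n]$ such that $\mathcal E'=\{I\in\mathcal E:I\cap V=\{v(I)\}\}$ has at least $2^{-r}s$ members. For random $\sigma\in\{-1,1\}^{\mathcal E'}$, let $h_\sigma$ be a polynomial provided by the shattering. Then
\begin{equation}\label{eq:shatter}
\Exp_\sigma\sum_{I\in\mathcal E'}\sigma_I\hat h_\sigma(I)\ge|\mathcal E'|/2.
\end{equation}

Write $z$ for the variables in $V$ and $x$ for the others. Let $h^*$ be the part of $h$ of degree exactly one in $z$. Interpolation of the polynomial $\tau\mapsto h(x,\tau z)$ gives constants $\gamma_0,\dots,\gamma_r$ with $h^*(x,z)=\sum_j\gamma_jh(x,jz/r)$. So, for $z\in[-1,1]^V$,
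\begin{equation}\label{eq:interp}
h_\sigma^*(x,z)\le\sum_{j=0}^r|\gamma_j|\,P(x,jz/r).
\end{equation}
Let $x$ be uniformly random, and for $l\in V$ put
\[
p_l=\sum_{I\in\mathcal E':\,v(I)=l}\sigma_Ix_{I\setminus\{l\}}.
\]
The left side of \eqref{eq:shatter} equals $\Exp_{\sigma,x}h^*_\sigma(x,p)$.

Put $B=\sqrt{CD\ln k}$. Let $z_l=p_l/B$ if $|p_l|\le B$, and $z_l=0$ otherwise. By Hoeffding's inequality, $\Prob(p\ne Bz)\le2nk^{-C/2}$. Both $h_\sigma^*(x,p)$ and $h_\sigma^*(x,Bz)$ are bounded by a power of $k$ that does not depend on $C$. For a large constant $C$ we thus have
\[
\Exp h^*_\sigma(x,p)\le1+B\,\Exp h^*_\sigma(x,z).
\]
For fixed $x$, the $z_l$ are symmetric and depend on disjoint sets of signs $\sigma_I$. As $P$ is multilinear, $\Exp P(x,jz/r)=\Exp P(x,0)=k$. Now \eqref{eq:shatter} and \eqref{eq:interp} give
\[
s=O(Bk)=O\big(k\,s^{(r-1)/(2r)}\sqrt{\log k}\big),
\]
and the required bound on $s$ follows.
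\end{proof}

The next lemma passes from two-sided to one-sided bounds.

\begin{lemma}\label{lem:count}
The number of reduced $X$ with $\max X\le k$ is at most $\exp(O(k^{2r/(r+1)}\log^3k))$.
\end{lemma}
\begin{proof}
Fix $a^1,\dots,a^\ell\in\{-1,1\}^n$, with $\ell=O(\log k)$, such that every monomial $x_I$ with $1\le|I|\le r$ equals $-1$ at some $a^j$. Random points have this property with positive probability. Put $g_0=k-X$ and, with $a^jx$ denoting the coordinatewise product,
\[
g_j(x)=\tfrac12\big(g_{j-1}(x)+g_{j-1}(a^jx)\big),\qquad h_j(x)=\tfrac12\big(g_{j-1}(x)-g_{j-1}(a^jx)\big).
\]
Thus $h_j$ consists of the terms of $g_{j-1}$ whose monomial equals $-1$ at $a^j$, and $g_j$ consists of the others. So $h_j$ is reduced, $g_j$ has constant term $k$, and $g_\ell=k$. All the $g_j$ are nonnegative, and hence $|h_j|\le g_j$. Given $g_j$, Lemma~\ref{lem:dom} bounds the number of possibilities for $g_{j-1}=g_j+h_j$. Multiplying these $\ell$ bounds proves the lemma.
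\end{proof}

\begin{theorem}\label{thm:rand}
For every fixed $r\ge2$, the problem {\MST} has a randomized bikernel of size $O(k^{2r/(r+1)}\log^3k)$ that never errs on \textsc{No}-instances.
\end{theorem}
\begin{proof}
Let $H$ be the bound of Lemma~\ref{lem:count}. Let $\beta$ be the least number of the form $2\cdot3^j$ with $2^\beta\ge3(n+1)^rH$. The field $\mathbb F=\mathbb F_2[y]/(y^\beta+y^{\beta/2}+1)$ has $2^\beta$ elements. For a reduced $X$, read the binary encodings of its coefficients, in a fixed order, as the coefficients of a univariate polynomial $f_X$ over $\mathbb F$. Its degree is at most $(n+1)^r$, and it determines $X$.

The target problem asks, given $k$ and $u,v\in\mathbb F$, whether $f_{X'}(u)\ne v$ for every reduced $X'$ with $\max X'<k$. It is decidable. We add to it one trivial \textsc{Yes}-instance, for use when Lemma~\ref{lem:known} already gives the answer. Otherwise we choose $u\in\mathbb F$ at random and output $(k,u,f_X(u))$. If $\max X<k$, this is a \textsc{No}-instance. If $\max X\ge k$, then each of the at most $H$ polynomials $f_{X'}$ agrees with $f_X$ at no more than $(n+1)^r$ points. So the output is a \textsc{Yes}-instance with probability at least $2/3$.
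\end{proof}

\section{Extension to Other Boolean Constraints}\label{sec:csp}

Our upper bounds use the input only through a polynomial of the form \eqref{eq:X}. Consider any multiset of Boolean constraints, each on at most $r$ variables. As noted in \cite{AGKSY}, the number of satisfied constraints minus its average, multiplied by $2^r$, is such a polynomial. Hence every Boolean \textsc{Max-$r$-CSP} parameterized above the average has a deterministic bikernel of size $\tO(k^{2-\delta})$ into {\MST}. It also has a randomized bikernel of size $\tO(k^{2r/(r+1)})$.

In the problem {\MLT} the constraints are weighted linear equations over $\mathbb F_2$, each with at most $r$ variables. This problem is exactly the question whether a polynomial of the form \eqref{eq:X} reaches $k$. Omitting the translation into clauses, we see that all four theorems hold for {\MLT} as well.

\section{Discussions}\label{sec:disc}

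Our results concern the size of the kernel. They do not improve the running time $2^{O(k)}+m^{O(1)}$. The kernels of Theorems~\ref{thm:main} and~\ref{thm:two} spend a variable on each gate, so their number of variables and their new parameter are subquadratic but not linear in $k$. It would be interesting to have $O(k)$ variables and subquadratic size at the same time.

Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, Theorems~\ref{thm:lower} and~\ref{thm:rand} determine the best exponent for randomized bikernels. For deterministic kernels a gap remains: the best exponent lies between $2r/(r+1)$ and $2-(8r)^{-4r}$, and between $4/3$ and $1.82$ for $r=2$. We have not optimized either upper bound. By Theorem~\ref{thm:rand}, a better lower bound would need a method that does not apply to randomized bikernels.

\begin{thebibliography}{99}\small
\bibitem{AGKSY} N. Alon, G. Gutin, E.\,J. Kim, S. Szeider and A. Yeo. Solving MAX-$r$-SAT above a tight lower bound. \emph{Algorithmica} 61:638--655, 2011.
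\bibitem{ANSTV} N. Alon, I. Newman, A. Shen, G. Tardos and N. Vereshchagin. Partitioning multi-dimensional sets in a small number of ``uniform'' parts. \emph{European J. Combin.} 28, 2007.
\bibitem{Barak} B. Barak et al. Beating the random assignment on constraint satisfaction problems of bounded degree. \emph{APPROX/RANDOM}, 2015.
\bibitem{CW} M. Charikar and A. Wirth. Maximizing quadratic programs: extending Grothendieck's inequality. \emph{FOCS}, 2004.
\bibitem{Cop} D. Coppersmith. Rectangular matrix multiplication revisited. \emph{J. Complexity} 13, 1997.
\bibitem{CFG} R. Crowston, M. Fellows, G. Gutin, M. Jones, F. Rosamond, S. Thomass\'e and A. Yeo. Simultaneously satisfying linear equations over $\mathbb F_2$: MaxLin2 and Max-$r$-Lin2 parameterized above average. \emph{FSTTCS}, 2011. arXiv:1104.1135.
\bibitem{CGJKR} R. Crowston, G. Gutin, M. Jones, E.\,J. Kim and I.\,Z. Ruzsa. Systems of linear equations over $\mathbb F_2$ and problems parameterized above average. \emph{SWAT}, 2010. arXiv:1002.0286.
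\bibitem{DS} A. De and R. Servedio. Efficient deterministic approximate counting for low-degree polynomial threshold functions. \emph{STOC}, 2014.
\bibitem{DMP} A. Defant, M. Masty{\l}o and A. P\'erez. On the Fourier spectrum of functions on Boolean cubes. \emph{Math. Ann.} 374, 2019.
\bibitem{Dell} H. Dell. AND-compression of NP-complete problems: streamlined proof and minor observations. arXiv:1405.4472, 2014.
\bibitem{DM} H. Dell and D. Marx. Kernelization of packing problems. \emph{SODA}, 2012.
\bibitem{DvM} H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61, 2014.
\bibitem{Dru} A. Drucker. New limits to classical and quantum instance compression. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{EIO} L. Engebretsen, P. Indyk and R. O'Donnell. Derandomized dimensionality reduction with applications. \emph{SODA}, 2002.
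\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.
\bibitem{GY} G. Gutin and A. Yeo. Constraint satisfaction problems parameterized above or below tight bounds: a survey. arXiv:1108.4803, 2011.
\bibitem{JW} B.\,M.\,P. Jansen and M. W{\l}odarczyk. Optimal polynomial-time compression for Boolean Max CSP. arXiv:2002.03443, 2020.
\bibitem{KN} S. Khot and A. Naor. Linear equations modulo 2 and the $L_1$ diameter of convex bodies. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{KW} E.\,J. Kim and R. Williams. Improved parameterized algorithms for above average constraint satisfaction. \emph{IPEC}, 2011.
\bibitem{LG} F. Le Gall. Faster algorithms for rectangular matrix multiplication. \emph{FOCS}, 2012. arXiv:1204.1111.
\bibitem{MRS} M. Mahajan, V. Raman and S. Sikdar. Parameterizing above or below guaranteed values. \emph{J. Comput. System Sci.} 75, 2009.
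\bibitem{Nat} B.\,K. Natarajan. On learning sets and functions. \emph{Machine Learning} 4, 1989.
\bibitem{NP} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33, 2005.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{Val} G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. \emph{J. ACM} 62, 2015.
\end{thebibliography}

\end{document}
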